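\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Dq}{{\bf D_q^m}}
\newcommand{\Df}{{\bf D_f^m}}

\begin{document}

\title[Universal models by successive approximation]
{Universal models on noncommutative polydomains by successive approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Popescu's universal model and dilation theorem for the noncommutative polydomains $\Dq(\cH)$. The Berezin kernel is computed by a telescoping sum. For tuples which are not pure, a comparison of Neumann series yields a completely positive map that accounts for a fixed fraction of the identity, and a geometric series accounts for the rest. The existence criterion for characteristic functions, and their completeness as unitary invariants, follow in a few lines.

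The argument does not use the radial property, on which the original proof rests. We show that this property can fail, and that the dilation theorem does not extend from polynomials to all positive regular free holomorphic functions.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Noncommutative cones and Berezin kernels
\item[2.] Completely positive maps and successive approximation
\item[3.] Dilations on noncommutative polydomains
\item[4.] Factorizations and characteristic functions
\item[5.] Two counterexamples
\end{enumerate}

\quad References
}

\section*{Introduction}

Let $B(\cH)$ be the algebra of bounded operators on a Hilbert space $\cH$, and fix $k$-tuples ${\bf n}$ and ${\bf m}$ of positive integers. By a {\it tuple} we mean $T=(T_1,\ldots,T_k)$, with $T_i=(T_{i,1},\ldots,T_{i,n_i})\in B(\cH)^{n_i}$, such that entries of different $T_i$ commute. For each $i$, let $q_i=\sum_\gamma a_\gamma Z_\gamma$ be a {\it positive regular} polynomial in noncommuting indeterminates $Z_{i,1},\ldots,Z_{i,n_i}$. This means that it has nonnegative coefficients, no constant term, and strictly positive linear coefficients. Put
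$$
\Phi_{i,T}(Y):=\sum_\gamma a_\gamma T_\gamma YT_\gamma^*,\qquad
\Delta_T^{\bf p}:=(id-\Phi_{1,T})^{p_1}\cdots(id-\Phi_{k,T})^{p_k},
$$
where $\gamma$ runs over the words in the $i$-th group of letters. The {\it noncommutative polydomain} $\Dq(\cH)$ consists of the tuples with $\Delta_T^{\bf p}(I)\geq0$ for ${\bf 0}\leq{\bf p}\leq{\bf m}$.

The simplest example is the set of contractions \cite{SzF}. Other special cases are Agler's hypercontractions \cite{Ag}, their commutative ball versions, studied by M\"uller and Vasilescu \cite{MV}, and the polydisc classes of Brehmer \cite{Br} and Curto--Vasilescu \cite{CV}. Popescu treated noncommutative polyballs in \cite{Po-poisson} and the case $k=1$ in \cite{Po-domains}, \cite{Po-Berezin}. In \cite{Po} he introduced the general polydomain, together with a tuple $W$ of weighted shifts on a tensor product $\cF$ of full Fock spaces, and stated that $W$ is a universal model in the following sense (Theorem 2.2, Corollary 2.5 and Theorem 7.2 there).

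\begin{maintheorem}
Let $T\in\Dq(\cH)$ and $\cD:=\overline{\Delta_T^{\bf m}(I)\cH}$.
\begin{enumerate}
\item[(i)] The Berezin kernel $K_T:\cH\to\cF\otimes\cD$ is a contraction, $K_TT_{i,j}^*=(W_{i,j}^*\otimes I)K_T$, and
$$
K_T^*K_T=\lim_{s_1,\ldots,s_k\to\infty}(id-\Phi_{1,T}^{s_1})\cdots(id-\Phi_{k,T}^{s_k})(I).
$$
If $T$ is pure, then $K_T$ is an isometry.
\item[(ii)] There is a unital completely positive map $\Psi:C^*(W)\to B(\cH)$ with $\Psi(p(W)r(W)^*)=p(T)r(T)^*$ for all polynomials $p,r$. Conversely, such a map exists only if $T\in\Dq(\cH)$.
\item[(iii)] There is a $*$-representation $\pi:C^*(W)\to B(\cK_\pi)$ which vanishes on the compact operators and satisfies $\Delta_{\pi(W)}^{(1,\ldots,1)}(I)=0$, such that $\cH$ is a $*$-cyclic co-invariant subspace of $(\cF\otimes\cD)\oplus\cK_\pi$ for
$$
V_{i,j}:=(W_{i,j}\otimes I_\cD)\oplus\pi(W_{i,j}),\qquad\text{and}\qquad T_{i,j}^*=V_{i,j}^*|_\cH .
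$$
The space $\cK_\pi$ is separable if $\cH$ is.
\end{enumerate}
\end{maintheorem}

We prove this theorem in Sections 1--3, using nothing from \cite{Po}. The outside tools are Stinespring's theorem, weak compactness, and the description of the representations of the compact operators. Statement numbers in \cite{Po} refer to its 2013 arXiv version, and so do our comments on it.

The proof in \cite{Po} obtains (i) by a nested induction, which reappears in \cite{Po-sim}. It obtains (ii) from the {\it radial property} \cite[Theorem 1.4]{Po}, which asserts that $rT\in\Dq(\cH)$ for $0\leq r<1$. The argument for that property interchanges $\Phi_{i,T}$ and $\Phi_{i,rT}$. This is legitimate when $q_i$ is linear or the entries of $T_i$ commute, and it is not needed when $m_i=1$. In general, however, the radial property is false (Proposition \ref{notradial}). It appears as a hypothesis in \cite{Po-Berezin}. The later papers \cite{Po-I}, \cite{Po-II}, on more general domains with $k=1$, work with radially pure domains or with limits of pure tuples. We know of no earlier proof of (ii) or (iii) for all ${\bf q}$ and ${\bf m}$ that avoids this difficulty.

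In Section 1, we prove (i) with $I$ replaced by any element $X$ of the cone $\cC(T)$ of solutions of the defect inequalities. These cones, and Berezin kernels attached to their elements, are due to Popescu \cite{Po-ergodic}, \cite{Po-sim}. The telescoping sum we use is also a familiar device. We shorten the computation by observing that its boundary term vanishes at every step except the last one in each variable.

Section 2 contains the new idea. We take the defect of $X$ with respect to the maps $t\Phi_{i,T}$, where positivity is obvious, and insert it in the Berezin kernel of $\sqrt t\,T$. As $t\to1$, this recovers a fixed fraction of $X$ and leaves a remainder in the same cone. We then iterate, as in the usual proof of the Tietze extension theorem. For linear $q_i$ one step suffices, and the argument is that of \cite{Po-poisson}, \cite{Po-Berezin}. The maps obtained are defined on all of $B(\cF)$, so no extension theorem is required.

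In Section 3, we deduce (iii) by the standard Stinespring argument, which is also used in \cite{Po}. In Section 4, we read off from Section 1 the existence criterion for characteristic functions and their completeness as invariants \cite[Theorems 6.2 and 6.5]{Po}. We do not revisit the function theory of \cite[Sections 3 and 4]{Po}.

The results of \cite{Po} are also stated with free holomorphic functions in place of the polynomials $q_i$. Sections 1 and 4 are written in that generality. In Section 5, which is not needed for the proofs, we show that (ii) and (iii) are false in that generality.

\section{Noncommutative cones and Berezin kernels}

In this section, we recall the universal model and prove part (i) of the Main Theorem.

Let $\FF_{n_i}^+$ be the free monoid on $n_i$ letters, and regard it as a submonoid of $\Gamma:=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$. We write $\emptyset$ for the identity and $|\alpha|$ for the total length of $\alpha\in\Gamma$. A tuple $T$ is the same thing as a homomorphism $\alpha\mapsto T_\alpha$ from $\Gamma$ to $B(\cH)$.

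Let $f_i=\sum_{\gamma\in\FF_{n_i}^+}a_\gamma Z_\gamma$ be a {\it positive regular free holomorphic function}: the coefficients satisfy the sign conditions above, and $\sum_{|\gamma|=d}a_\gamma^2$ grows at most exponentially in $d$. Define $\Phi_i=\Phi_{i,T}$, $\Delta^{\bf p}=\Delta_T^{\bf p}$ and $\Df(\cH)$ as before, requiring the series $\Phi_i(I)$ to converge weakly. For $T\in\Df(\cH)$, the $\Phi_i$ are commuting positive contractions on $B(\cH)$. We call $T$ {\it pure} if $\Phi_i^s(I)\to0$ strongly for each $i$, and we set
$$
\cC(T):=\{X\in B(\cH):\ \Delta^{\bf p}(X)\geq0\ \text{ for }\ {\bf 0}\leq{\bf p}\leq{\bf m}\}.
$$

In \cite[Section 1]{Po}, the domain is defined by $\Phi_i(I)\leq I$ and the inequalities with $p_i\in\{0,m_i\}$ only. This gives the same set. Indeed, if $Y=Y^*$, $j\geq2$ and $(id-\Phi_i)^j(Y)\geq0$, then the sequence $\Phi_i^s(id-\Phi_i)^{j-1}(Y)$ is decreasing in $s$ and has bounded partial sums, so its terms are positive.

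Define the numbers $b_\alpha$ by the identity of formal series
\begin{equation}\label{b}
B:=\prod_{i=1}^k(1-f_i)^{-m_i}=\sum_{\alpha\in\Gamma}b_\alpha Z_\alpha .
\end{equation}
Since $(1-f_i)B$ has nonnegative coefficients, $f_iB\leq B$ coefficientwise. Thus $b_{g\alpha}\geq a_gb_\alpha>0$ for every letter $g$. Identify the tensor product $\cF$ of the full Fock spaces with $\ell^2(\Gamma)$, with basis $\{e_\alpha\}$. The {\it universal model} is the tuple of bounded operators given by
$$
W_\gamma e_\alpha:=\sqrt{b_\alpha/b_{\gamma\alpha}}\;e_{\gamma\alpha}.
$$
Let $P$ be the projection onto the span of $e_\emptyset$.

\begin{lemma}\label{model}
The tuple $W$ is a pure element of $\Df(\cF)$, and $\Delta_W^{\bf m}(I)=P$.
\end{lemma}

\begin{proof}
The operator $E_\alpha:=W_\alpha PW_\alpha^*$ is $b_\alpha^{-1}$ times the projection onto the span of $e_\alpha$, and $W_\gamma E_\alpha W_\gamma^*=E_{\gamma\alpha}$. Associate the series $\sum c_\alpha Z_\alpha$ with the diagonal operator $\sum c_\alpha E_\alpha$. Then $I$ corresponds to $B$, and $\Phi_{i,W}$ to left multiplication by $f_i$. Hence $\Phi_{i,W}(I)\leq I$, and $\Delta_W^{\bf p}(I)$ corresponds to $\prod_i(1-f_i)^{p_i-m_i}$. This series has nonnegative coefficients for ${\bf p}\leq{\bf m}$ and equals $1$ for ${\bf p}={\bf m}$. Purity holds because $f_i^sB$ has no terms of degree less than $s$.
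\end{proof}

For any tuple $T$ and any $D\geq0$, consider the {\it Berezin kernel}
$$
K_{T,D}\,h:=\sum_{\alpha\in\Gamma}\sqrt{b_\alpha}\,e_\alpha\otimes D^{1/2}T_\alpha^*h,\qquad h\in\cH,
$$
with values in $\cF\otimes\overline{D\cH}$. Put $G_i:=\sum_{s\geq0}\Phi_i^s$, acting on positive operators. Series of positive terms can be rearranged freely, so \eqref{b} gives
\begin{equation}\label{norm}
K_{T,D}^*K_{T,D}=\sum_{\alpha}b_\alpha T_\alpha DT_\alpha^*=G_1^{m_1}\cdots G_k^{m_k}(D),
\end{equation}
and $K_{T,D}$ is bounded whenever the last expression is. In that case
\begin{equation}\label{inter}
K_{T,D}\,T_\gamma^*=(W_\gamma^*\otimes I)K_{T,D},\qquad\gamma\in\Gamma,
\end{equation}
because $W_\gamma^*$ sends $\sqrt{b_{\gamma\alpha}}\,e_{\gamma\alpha}$ to $\sqrt{b_\alpha}\,e_\alpha$ and annihilates the other basis vectors. The kernel in the Main Theorem is $K_T:=K_{T,D}$ with $D=\Delta^{\bf m}(I)$, so part (i) is \eqref{inter} together with the case $X=I$ of the next result.

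\begin{theorem}\label{kernel}
Let $T\in\Df(\cH)$, $X\in\cC(T)$ and $D=\Delta^{\bf m}(X)$. Then
$$
K_{T,D}^*K_{T,D}=\lim_{s_1,\ldots,s_k\to\infty}(id-\Phi_1^{s_1})\cdots(id-\Phi_k^{s_k})(X)\leq X,
$$
where the net is increasing and converges strongly. If $T$ is pure, the limit is $X$.
\end{theorem}

\begin{proof}
Let ${\bf p}\leq{\bf m}$ with $p_i\geq1$, and let ${\bf p}'$ be ${\bf p}$ with $p_i$ lowered by one. Telescoping gives
$$
G_i\Delta^{\bf p}(X)=\Delta^{{\bf p}'}(X)-\lim_{s\to\infty}\Phi_i^s\Delta^{{\bf p}'}(X)\leq\Delta^{{\bf p}'}(X).
$$
In particular, the series on the left converges, so its terms tend to $0$. If $p_i\geq2$, this remark applies to ${\bf p}'$ as well, and therefore $G_i\Delta^{\bf p}(X)=\Delta^{{\bf p}'}(X)$. Using this equality as long as possible, and then the inequality once for each $i$, we get
$$
G_1^{m_1}\cdots G_k^{m_k}\Delta^{\bf m}(X)=G_1\cdots G_k\Delta^{(1,\ldots,1)}(X)\leq X.
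$$
The partial sums of the middle series over boxes are the operators $\prod_i(id-\Phi_i^{s_i})(X)$, so \eqref{norm} proves the first claim. When this product is expanded, each term other than $X$ lies, up to sign, between $0$ and some $\|X\|\Phi_i^{s_i}(I)$. This proves the second claim.
\end{proof}

\section{Completely positive maps and successive approximation}

In this section and the next, $f_i=q_i$ are polynomials and $T\in\Dq(\cH)$. Let $N$ be the largest of their degrees, and put $|{\bf m}|:=m_1+\cdots+m_k$ and $c:=N^{-|{\bf m}|}$. We say that $Y\in B(\cH)$ is {\it representable} if there is a completely positive map $\Psi:B(\cF)\to B(\cH)$ with
$$
\Psi(W_\alpha W_\beta^*)=T_\alpha YT_\beta^*,\qquad\alpha,\beta\in\Gamma .
$$
Note that $\Psi(I)=Y$, so $\|\Psi\|=\|Y\|$. Our goal is to show that $I$ is representable.

\begin{lemma}\label{step}
For every $X\in\cC(T)$ there is a representable $Y$ such that $Y\geq cX$ and $X-Y\in\cC(T)$.
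\end{lemma}

\begin{proof}
For $0<t<1$, consider the two perturbations of $\Delta^{\bf p}$ given by
$$
\Omega_t^{\bf p}:=\prod_i(id-t\Phi_i)^{p_i},\qquad
\Delta_t^{\bf p}:=\prod_i(id-\Phi_{i,\sqrt t\,T})^{p_i}.
$$
Write $\varphi\preceq\psi$ if $\psi-\varphi$ is a positive map. Since $t^N\leq t^{|\gamma|}\leq t$ for every word $\gamma$ occurring in $q_i$, we have $t^N\Phi_i\preceq\Phi_{i,\sqrt t\,T}\preceq t\Phi_i$. All the factors above can therefore be inverted by Neumann series, and termwise comparison gives
\begin{equation}\label{compare}
0\preceq\Omega_{t^N}^{-\bf p}\preceq\Delta_t^{-\bf p}\preceq\Omega_t^{-\bf p},\qquad{\bf p}\geq{\bf 0}.
\end{equation}

Next, for $0\leq s\leq t<1$,
\begin{equation}\label{convex}
id-t\Phi_i=\lambda(id-s\Phi_i)+(1-\lambda)(id-\Phi_i),\qquad\lambda:=\frac{1-t}{1-s}.
\end{equation}
The case $s=0$ shows that $\Omega_t^{\bf p}\Delta^{{\bf m}-{\bf p}}(X)\geq0$ for all $t$ and all ${\bf 0}\leq{\bf p}\leq{\bf m}$, since this operator is a convex combination of defects of $X$. Now take $s=t^N$, so that $\lambda\geq1/N$. Then \eqref{convex} expresses $\Omega_t^{\bf m}(X)$ as a convex combination of the positive operators $\Omega_{t^N}^{\bf p}\Delta^{{\bf m}-{\bf p}}(X)$. Keeping only the term ${\bf p}={\bf m}$, we obtain
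$$
D_t:=\Omega_t^{\bf m}(X)\geq c\,\Omega_{t^N}^{\bf m}(X)\geq0 .
$$
Put $Y_t:=\Delta_t^{-\bf m}(D_t)$. By \eqref{compare}, for ${\bf 0}\leq{\bf p}\leq{\bf m}$,
\begin{equation}\label{bounds}
Y_t\geq\Omega_{t^N}^{-\bf m}(D_t)\geq cX,\qquad
\Delta_t^{\bf p}(Y_t)=\Delta_t^{{\bf p}-{\bf m}}(D_t)\leq\Omega_t^{{\bf p}-{\bf m}}(D_t)=\Omega_t^{\bf p}(X).
\end{equation}
In particular, $Y_t\leq X$.

Let $K_t:=K_{\sqrt t\,T,D_t}$ and $\Psi_t(A):=K_t^*(A\otimes I)K_t$ for $A\in B(\cF)$. By \eqref{norm} and \eqref{inter},
$$
\Psi_t(W_\alpha W_\beta^*)=t^{(|\alpha|+|\beta|)/2}\,T_\alpha Y_tT_\beta^* .
$$
The maps $\Psi_t$ are completely positive, with norm at most $\|X\|$. Balls in $B(\cH)$ are weakly compact, so along a subnet $t\to1$ these maps converge pointwise, in the weak operator topology, to a completely positive map $\Psi$. Thus $Y:=\Psi(I)=\lim Y_t$ is representable. The operator $\Delta_t^{\bf p}(Y_t)$ is a finite combination of terms $T_\alpha Y_tT_\alpha^*$ whose coefficients are polynomials in $t$, so we may pass to the limit in \eqref{bounds}. This gives $Y\geq cX$ and $\Delta^{\bf p}(Y)\leq\Delta^{\bf p}(X)$ for ${\bf 0}\leq{\bf p}\leq{\bf m}$, as required.
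\end{proof}

\begin{theorem}\label{cp}
Every $X\in\cC(T)$ is representable.
\end{theorem}

\begin{proof}
Put $X_0:=X$. Given $X_j\in\cC(T)$, choose $Y_j$ by Lemma \ref{step}, with corresponding map $\Psi_j$, and put $X_{j+1}:=X_j-Y_j\in\cC(T)$. Then $0\leq Y_j\leq X_j\leq(1-c)^jX$. Hence $\sum_jY_j=X$, and $\sum_j\Psi_j$ converges in norm to a completely positive map representing $X$.
\end{proof}

Taking $X=I$ gives the map in part (ii) of the Main Theorem, and with it the von Neumann inequality
$$
\Big\|\sum c_{\alpha,\beta}T_\alpha T_\beta^*\Big\|\leq\Big\|\sum c_{\alpha,\beta}W_\alpha W_\beta^*\Big\|
$$
for finite sums. Conversely, if operators $T_{i,j}$ admit such a map $\Psi$, then they inherit the commutation relations of $W$, and $\Delta_T^{\bf p}(I)=\Psi(\Delta_W^{\bf p}(I))\geq0$ by Lemma \ref{model}. This proves (ii).

If $rT$ happens to lie in $\Dq(\cH)$ for all $r<1$ near $1$, then $K_{rT}^*(A\otimes I)K_{rT}\to\Psi(A)$ in norm for $A$ in the closed span of the $W_\alpha W_\beta^*$, as in \cite[Theorem 2.4]{Po}. Indeed, $rT$ is pure, so this holds for $A=W_\alpha W_\beta^*$, and all the maps involved are contractive.

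\section{Dilations on noncommutative polydomains}

We now prove part (iii), using two classical facts. First, a unital completely positive map $\Psi$ from a unital $C^*$-algebra ${\mathcal A}$ to $B(\cH)$ has the form $\Psi(A)=P_\cH\rho(A)|_\cH$, where $\rho$ is a unital $*$-representation on a space $\cK\supset\cH$ and $\rho({\mathcal A})\cH$ spans a dense subspace of $\cK$ \cite[Chapter 4]{Pa}. Second, if ${\mathcal A}\subset B(\cF)$ contains the compact operators, then every $*$-representation of ${\mathcal A}$ is unitarily equivalent to one of the form $A\mapsto(A\otimes I_\cG)\oplus\pi(A)$, where $\pi$ vanishes on the compact operators \cite[Sections 1.3 and 1.4]{Arv}.

\begin{proof}[Proof of part {\rm(iii)} of the Main Theorem]
Apply the first fact to the map $\Psi$ of part (ii). Then $\cH$ is $*$-cyclic for $V:=\rho(W)$, and $\cK$ is separable if $\cH$ is. For $h\in\cH$ we have $P_\cH V_\alpha^*h=T_\alpha^*h$ and
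$$
\|V_\alpha^*h\|^2=\langle\Psi(W_\alpha W_\alpha^*)h,h\rangle=\|T_\alpha^*h\|^2 .
$$
Hence $V_\alpha^*h=T_\alpha^*h$.

By Lemma \ref{model}, $C^*(W)$ contains $P$, and so it contains the matrix units $\sqrt{b_\alpha b_\beta}\,W_\alpha PW_\beta^*$ and all compact operators. The second fact gives $\rho(A)=(A\otimes I_\cG)\oplus\pi(A)$, and we may identify $\cG$ with $\rho(P)\cK$. For $A\in C^*(W)$, the operator $PA$ has range in the span of $e_\emptyset$, so it is a norm limit of linear combinations of the operators $PW_\beta^*$. Since $\cH$ is $*$-cyclic and co-invariant, it follows that $\rho(P)\cH$ is dense in $\cG$. Moreover,
$$
\|\rho(P)h\|^2=\langle\Psi(P)h,h\rangle=\|\Delta_T^{\bf m}(I)^{1/2}h\|^2,\qquad h\in\cH,
$$
which identifies $\cG$ with $\cD$.

Finally, $\pi(W)\in\Dq(\cK_\pi)$ and $\Delta_{\pi(W)}^{\bf m}(I)=\pi(P)=0$. The Berezin kernel of $\pi(W)$ is therefore zero. By Theorem \ref{kernel}, so is the first term $\Delta_{\pi(W)}^{(1,\ldots,1)}(I)$ of the increasing positive net appearing there.
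\end{proof}

\section{Factorizations and characteristic functions}

Here the $f_i$ are again arbitrary positive regular free holomorphic functions. An operator $M:\cF\otimes\cE\to\cF\otimes\cH$ is {\it multi-analytic} if $M(W_\alpha\otimes I)=(W_\alpha\otimes I)M$ for all $\alpha$. Because Theorem \ref{kernel} covers the whole cone, the Beurling type factorization \cite[Theorem 5.2]{Po} is a special case of it.

\begin{corollary}\label{factor}
An operator $Y$ on $\cF\otimes\cH$ equals $MM^*$ for some multi-analytic $M$ if and only if $Y\in\cC(W\otimes I)$. One can take $M=K_{W\otimes I,D}^*$, where $D=\Delta_{W\otimes I}^{\bf m}(Y)$.
\end{corollary}

\begin{proof}
If $Y=MM^*$, then $\Delta_{W\otimes I}^{\bf p}(Y)=M\Delta_{W\otimes I}^{\bf p}(I)M^*\geq0$. The converse is Theorem \ref{kernel} and \eqref{inter} for the pure tuple $W\otimes I$.
\end{proof}

A tuple $T\in\Df(\cH)$ {\it admits a characteristic function} if $I-K_TK_T^*=MM^*$ for some multi-analytic $M$. We then denote by $\Theta_T$ the operator given by Corollary \ref{factor} for $Y=I-K_TK_T^*$. Two multi-analytic operators $M,M'$ {\it coincide} if $(I\otimes\tau)M=M'(I\otimes\tau_*)$ for some unitaries $\tau,\tau_*$. In this sense $\Theta_T$ coincides with the function defined in \cite[Section 6]{Po} through an auxiliary tuple ${\bf M_T}$; the unitary between the initial coefficient spaces is $D^{1/2}x\mapsto\Delta_{\bf M_T}^{\bf m}(I)^{1/2}Y^{1/2}x$.

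The tuple $T$ is {\it completely non-coisometric} if no nonzero vector is annihilated by all the operators $\prod_i(id-\Phi_i^{s_i})(I)$. By Theorem \ref{kernel}, this means that $K_T^*$ has dense range.

\begin{theorem}
A tuple $T\in\Df(\cH)$ admits a characteristic function if and only if $\Delta_{W\otimes I}^{\bf p}(I-K_TK_T^*)\geq0$ for ${\bf 0}\leq{\bf p}\leq{\bf m}$. Two completely non-coisometric tuples $T,T'$ with this property are unitarily equivalent if and only if $\Theta_T$ and $\Theta_{T'}$ coincide.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{factor}. A unitary equivalence between $T$ and $T'$ carries each object in the construction of $\Theta_T$ to its counterpart, so the two functions coincide. Conversely, let $(I\otimes\tau)\Theta_T=\Theta_{T'}(I\otimes\tau_*)$ and put $L:=(I\otimes\tau)K_T$. Then $LL^*=K_{T'}K_{T'}^*$. Since $L^*$ and $K_{T'}^*$ have dense ranges, there is a unitary $U$ with $UL^*=K_{T'}^*$. By \eqref{inter},
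$$
UT_\alpha L^*=UL^*(W_\alpha\otimes I)=K_{T'}^*(W_\alpha\otimes I)=T'_\alpha UL^*,
$$
and so $UT_\alpha=T'_\alpha U$.
\end{proof}

\section{Two counterexamples}

We show that the radial property cannot be used in place of Lemma \ref{step}, and that the polynomial hypothesis in Sections 2 and 3 cannot be dropped. In both examples $k=1$ and $m_1=2$. Thus $b_\alpha$ is the sum of $(p+1)a_{\gamma_1}\cdots a_{\gamma_p}$ over all factorizations $\alpha=\gamma_1\cdots\gamma_p$ into nonempty words.

\begin{proposition}\label{notradial}
If $q=Z_x+Z_y+Z_x^6$, then $rW\notin{\bf D}_q^2(\cF)$ for all $r<1$ sufficiently close to $1$.
\end{proposition}

\begin{proof}
Let $t=r^2$ and $\alpha=yx^6$. We have $b_\alpha=8+3$, $b_{x^6}=7+2$ and $b_{x^5}=6$. As in the proof of Lemma \ref{model},
$$
b_\alpha\langle\Delta_{rW}^2(I)e_\alpha,e_\alpha\rangle
=b_\alpha-2tb_{x^6}+t^2b_{x^5}+t^7b_\emptyset=11-18t+6t^2+t^7 .
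$$
This polynomial vanishes at $t=1$ and has derivative $1$ there, so it is negative just to the left of $1$.
\end{proof}

The next result excludes both a contractive map $W_\alpha\mapsto T_\alpha$ and a dilation of $T$ to a representation of $C^*(W)$. Hence \cite[Theorem 2.4]{Po} and the remark after \cite[Theorem 7.2]{Po} do not hold for general ${\bf f}$.

\begin{proposition}
There are a positive regular free holomorphic function $f$ on three letters $x,y,z$ and a tuple $T\in{\bf D}_f^2(\ell^2)$ such that $\|T_z\|^2=3/4$ and $\|W_z\|^2\leq2/3$.
\end{proposition}

\begin{proof}
For $j\geq1$, put
$$
w_j:=yx^{4^j-2}y,\qquad v_j:=w_1\cdots w_{j-1},\qquad M_j:=\prod_{1\leq i<j}4^i .
$$
Each $w_j$ occurs exactly once in the infinite word $\omega:=w_1w_2\cdots$. Define
$$
a_x=a_y=a_z=1,\qquad a_{w_j}=4^j-1,\qquad a_{zv_jy}=M_j .
$$
By recursion on the length, set $a_{z\alpha}:=b_\alpha$ whenever $\alpha$ is not a prefix of $\omega$. All other coefficients are zero. The displayed coefficients satisfy $a_\gamma\leq2^{|\gamma|}$, so the sums $S_d:=\sum_{|\gamma|\leq d}a_\gamma30^{-|\gamma|}$ satisfy $S_{d+1}\leq\frac14+\frac1{30}(1-S_d)^{-2}$ as long as $S_d<1$. By induction, $S_d\leq\frac12$ for all $d$. Thus $f$ is free holomorphic.

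We claim that $b_{z\alpha}\geq\frac32b_\alpha$ for all $\alpha$, which gives $\|W_z\|^2\leq2/3$. Let $u_\alpha$ be the coefficients of $(1-f)^{-1}$. The identity $B=(1-f)^{-1}+fB$ yields
\begin{equation}\label{rec}
b_{z\alpha}\geq u_\alpha+b_\alpha+\sum_{\alpha=\beta\gamma,\ \beta\neq\emptyset}a_{z\beta}b_\gamma .
\end{equation}
If $\alpha$ is not a prefix of $\omega$, the term $\beta=\alpha$ gives $b_{z\alpha}\geq2b_\alpha$. Otherwise $\alpha=v_j\sigma$, where $\sigma$ is a prefix of $w_j$ of length $\ell<4^j$. A factorization of $\alpha$ with nonzero weight either keeps $w_i$ whole or splits it into letters, independently for each $i<j$. Therefore
$$
u_\alpha=M_j,\qquad b_\alpha=M_j\Big(1+\ell+\sum_{i<j}(2-4^{-i})\Big)\leq2M_j(j+\ell).
$$
For $\beta=v_iy$ with $i<j$, each such factorization of the remaining word $\gamma$ begins with $4^i-1$ single letters. Hence $b_\gamma\geq4^iu_\gamma=M_j/M_i$, and this term of \eqref{rec} is at least $M_j$. If $\ell\geq1$, the term $\beta=v_jy$ equals $M_j\ell$. Altogether, $b_{z\alpha}\geq b_\alpha+M_j(j+\ell)\geq\frac32b_\alpha$, which proves the claim.

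Write $z\omega=g_1g_2\cdots$, where the $g_d$ are letters, and let $\xi_0,\xi_1,\ldots$ be an orthonormal basis of $\ell^2$. For a letter $g$, put $T_g^*\xi_{d-1}:=\lambda_d\xi_d$ if $g=g_d$, and $T_g^*\xi_{d-1}:=0$ otherwise. Here $\lambda_1^2=3/4$, $\lambda_d^2=4^{-j}$ if $d$ is the position at which $w_j$ begins, and $\lambda_d=1$ in all other cases. Then $\|T_z\|^2=3/4$, and $\Phi_{1,T}(I)$ is diagonal. Its entry at $\xi_0$ is $\frac34(1+\sum_jM_j/M_{j+1})=1$. Its entry at $\xi_{d-1}$ is $4^{-j}+(4^j-1)4^{-j}=1$ if $w_j$ begins at position $d$. Each remaining entry comes from a single letter and equals $1$. Thus $\Phi_{1,T}(I)=I$, and $T\in{\bf D}_f^2(\ell^2)$.
\end{proof}

\end{document}
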